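\documentclass[11pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{art}[thm]{}

\numberwithin{equation}{thm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\Acal}{{\mathscr A}}
\newcommand{\Fcal}{{\mathscr F}}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\Ycal}{{\mathscr Y}}
\newcommand{\Div}{{\rm div}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\spe}{{\rm sp}}

\title[Asymptotic complete intersections]
{Asymptotic complete intersections and lifting of subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


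\begin{document}

\begin{abstract}
A subvariety of projective space need not be the support of a complete intersection, and in positive characteristic it need not lift to characteristic zero. We show that both failures are asymptotically negligible. Over any algebraically closed field, every subvariety is a component of complete intersections in which, counted with its multiplicity, it carries all but an arbitrarily small part of the degree. We deduce a lifting theorem with the optimal constant for subvarieties of the special fibre of a flat projective scheme. On complex projective space, the weak limits of normalized effective cycles are precisely the weak limits of powers of K\"ahler forms. On every polarized manifold, the limits of the different powers of a K\"ahler form can be prescribed independently of each other.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}

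\tableofcontents

\section{Introduction}\label{intro}

A recurring theme in projective geometry is the comparison of an arbitrary subvariety $V$ of $\PP^n$ with the complete intersections which contain it as a component. Cayley \cite{cayley} described a space curve as the intersection of a cone and a monoid, up to finitely many lines. One would like to remove such residual components, at the price of a multiplicity along $V$. In positive characteristic, Cowsik and Nori \cite{cowsik-nori} achieved this for curves in affine space, and Ferrand \cite{ferrand} and Moh \cite{moh} achieved it for projective curves with a cuspidal plane projection. In higher dimension it is impossible, because the support of a complete intersection obeys connectedness and Lefschetz theorems \cite{hartshorne-1962,hartshorne-1970}. For instance, a complex abelian surface is never such a support.

In the positive direction, there is a converse to B\'ezout's inequality. By the work of Chardin and Philippon \cite{chardin-philippon} and of Walsh \cite{walsh}, a complex variety $V$ of codimension $c$ is a component of an intersection of $c$ hypersurfaces such that the product of their degrees is at most $C(n)\deg(V)$. The residual components may then still carry most of the degree. This leaves the question whether the topological obstructions force a definite proportion of the degree to lie outside $V$, once $V$ is counted with its multiplicity.

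The same question arises for lifting. Serre \cite{serre} found smooth projective varieties in characteristic $p$ without a lift to characteristic zero. Van Dobben de Bruyn \cite{vddb} found surfaces which are not even dominated by a liftable smooth proper variety. If further components are allowed, then lifts always exist: Gubler and K\"unnemann \cite[Thm.~4.1]{gubler-kuennemann} proved that every subvariety of the special fibre of a flat scheme of finite type over the valuation ring of a non-archimedean absolute value is a component of the reduction of a subvariety of the generic fibre. Their theorem does not bound the other components.

In this paper we determine the best constant in both questions. In Section \ref{cones}, we show that it equals $1$ on projective space, in all dimensions and characteristics.

\begin{thm}\label{thmA}
Let $V$ be a subvariety of codimension $c\geq 1$ and degree $\delta$ in $\PP^n$ over an algebraically closed field. For every integer $m\geq 1$, there is a complete intersection of $c$ hypersurfaces of degrees
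$$\delta,\ m+\delta-1,\ \dots,\ m+\delta-1$$
whose cycle is $m^{c-1}V+R$ for an effective cycle $R$. In particular, $R$ carries at most the proportion $(c-1)(\delta-1)/m$ of the degree.
\end{thm}

For $c=2$, the degree of $R$ is $\delta(\delta-1)$ for all $m$. The proof iterates Cayley's construction. The papers \cite{cowsik-nori,ferrand,moh} use $p$-th powers to move a function on $V$ into the coordinate ring of a projection of $V$. We take arbitrary powers and multiply them by one fixed element of the conductor, whose cost does not grow with the exponent. In Section \ref{asymp}, we prove that a sum of complete intersections on any polarized variety is again a complete intersection, up to a multiple and a small residual. This extends the asymptotic statement of Theorem \ref{thmA} to all effective cycles on $\PP^n$.

In Section \ref{lifti}, we deduce the following lifting theorem.

\begin{thm}\label{thmB}
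Let $O$ be a discrete valuation ring and let $\Xcal$ be a closed subscheme of $\PP^N_O$ which is flat over $O$. Assume that the generic fibre $X$ is of pure dimension and has degree $D$. Let $V$ be a subvariety of the special fibre and let $\varepsilon>0$. Then there is a subvariety $Y$ of $X$ with $\dim(Y)=\dim(V)$ such that $V$ is a component of the special fibre of the closure of $Y$, with a multiplicity $\mu$ satisfying
$$\mu\deg(V)\ \geq\ \frac{1-\varepsilon}{D}\,\deg(Y).$$
\end{thm}

The constant $1/D$ is optimal for every $D\geq 4$, even for smooth $\Xcal$ (Example \ref{sharp lifting}). For $\Xcal=\PP^N_O$ we have $D=1$, and so every projective variety in characteristic $p$ lifts to characteristic zero up to a multiple and up to components of arbitrarily small relative degree. If the residue field is algebraically closed, then the lift may be chosen as a smooth complete intersection (Corollary \ref{smooth lift}).

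Sections \ref{limit} and \ref{power} deal with currents on a complex projective manifold. Demailly \cite{demailly} asked which positive closed currents are weak limits of effective cycles and answered the question in bidegree $(1,1)$. Babaee and Huh \cite{babaee-huh} found an obstruction in higher bidegree on a toric fourfold. The theory of random sections shows that powers of curvature forms are limits of complete intersections \cite{shiffman-zelditch,dinh-sibony,coman-marinescu}. On the other hand, Cegrell \cite{cegrell} and Lelong \cite{lelong} discovered that taking powers is discontinuous in the weak topology. Our third result describes all weak limits of the powers of a K\"ahler form simultaneously.

\begin{thm}\label{thmC}
Let $L$ be an ample line bundle on a complex projective manifold $X$ of dimension $n$. For $1\leq c\leq n$, let $\Acal^c$ be the weak closure of the set of normalized complete intersection currents of codimension $c$.
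\begin{enumerate}
\item[(i)] The set $\Acal^c$ is convex.
\item[(ii)] The weak closure of the set of tuples $(\omega,\omega^2,\dots,\omega^n)$, where $\omega$ ranges over the K\"ahler forms in $c_1(L)$, is the full product $\Acal^1\times\dots\times\Acal^n$.
\item[(iii)] If $(X,L)=(\PP^n,\Ocal(1))$, then $\Acal^c$ is the closed convex hull of the currents $[V]/\deg(V)$, where $V$ ranges over all subvarieties of codimension $c$.
\end{enumerate}
\end{thm}

Here the current of integration over the complete intersection of sections of $L^{e_1},\dots,L^{e_c}$ is normalized by dividing it by $e_1\cdots e_c$. It follows that on $\PP^n$, Demailly's question is equivalent to a question about powers of a single K\"ahler form. It also follows that for $n\geq 2$ the graph of the Monge--Amp\`ere operator is dense: the limit of a sequence of K\"ahler forms in $c_1(L)$ and the limit of their volume forms may be chosen freely (Corollary \ref{dense graph}).

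Let us delimit the scope of these results. We know of no place where the asymptotic question above is stated in print. We do not settle the classical problem whether $R=0$ is possible for every connected curve. For $c\geq 3$, we do not know whether the order $m^{c-2}$ of $\deg(R)$ in Theorem \ref{thmA} is the best possible.

\subsection{Terminology}\label{termi}

A variety is an integral separated scheme of finite type over a field. Subvarieties are closed and manifolds are connected. We refer to \cite{fulton} for intersection theory. We write $Z\geq Z'$ if the cycle $Z-Z'$ is effective, and $\mult_V(Z)$ for the coefficient of a subvariety $V$ in $Z$. If a section $f$ of a line bundle vanishes identically on no component of $Z$, then $\Div(f)\cdot Z$ denotes the intersection cycle.

Let $X$ be a projective scheme of pure dimension $n$ with an ample line bundle $L$. Degrees are taken with respect to $L$, and $L=\Ocal(1)$ if $X$ is given in a projective space. For $0\leq c\leq n$, a sequence of sections $f_i\in H^0(X,L^{e_i})$ with $e_i\geq 1$ and $1\leq i\leq c$ is called \emph{proper} if its common zero set has dimension $n-c$. Since $L$ is ample, every subsequence of a proper sequence is proper. The associated \emph{complete intersection cycle}
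$$\Div(f_1)\cdots\Div(f_c)\cdot[X]$$
is effective, its support is the common zero set, and its degree is $e_1\cdots e_c\deg(X)$. It does not depend on the order of the sections. It is multiplied by $a$ if one section is replaced by its $a$-th power. If $X$ is smooth, then it is the cycle of the common zero scheme. For these facts, see \cite[\S 2.4, \S 7.1]{fulton}.

\section{Cones and monoids}\label{cones}

In this section, $k$ is an algebraically closed field. We fix a subvariety $V$ of $\PP^n_k$ of dimension $d$, codimension $c\geq 1$ and degree $\delta$. We will join $\PP^n$ to $V$ by a chain of cones and cut out a large multiple of each cone on the preceding one.

\begin{art}\label{coordinates}
Let $S$ be the homogeneous coordinate ring of $V$ and let $E$ be its field of fractions. We choose homogeneous coordinates $x_0,\dots,x_d,y_1,\dots,y_c$ on $\PP^n$ with the following properties, where $\eta_j$ denotes the image of $y_j$ in $S$.
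\begin{itemize}
\item[(a)] The polynomial ring $A=k[x_0,\dots,x_d]$ embeds into $S$, and $S$ is finite over $A$.
\item[(b)] The field $E$ is separable over the field of fractions $F$ of $A$.
\item[(c)] We have $E=F(\eta_1)$.
\end{itemize}
Such coordinates exist. General linear forms $x_0,\dots,x_d$ have no common zero on $V$, which gives (a). The $E$-vector space $\Omega_{E/k}$ has dimension $d+1$ and is spanned by differentials of linear forms. Hence $dx_0,\dots,dx_d$ is a basis for a general choice, which gives (b). As $k$ is infinite, some $k$-linear combination of the generators $\eta_1,\dots,\eta_c$ of $E/F$ is a primitive element. A linear change of the $y_j$ then gives (c).

We have $[E:F]=\delta$. Since $A$ is normal, the minimal polynomial $f_1$ of $\eta_1$ lies in $A[y_1]$ and generates the kernel of the graded map $A[y_1]\to S$. So $f_1$ is an irreducible form of degree $\delta$. We set
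$$h:=\frac{\partial f_1}{\partial y_1}(\eta_1)\in S.$$
This element is homogeneous of degree $\delta-1$, and it is non-zero by (b).
\end{art}

The next lemma is the classical relation between the different and the conductor.

\begin{lem}\label{conductor}
We have $hS\subseteq A[\eta_1]$.
\end{lem}

\begin{proof}
For $b\in S$, consider the polynomial
$$\sum_\sigma \sigma(b)\,\frac{f_1(y_1)}{y_1-\sigma(\eta_1)},$$
where $\sigma$ runs over the $F$-embeddings of $E$ into a Galois closure. Its coefficients are Galois invariant and integral over $A$, so they lie in $A$. Its value at $\eta_1$ is $hb$.
\end{proof}

\begin{art}\label{chain}
For $1\leq i\leq c$, we consider the graded subring
$$B_i:=A[\eta_1,\dots,\eta_i][y_{i+1},\dots,y_c]$$
of the polynomial ring $S[y_{i+1},\dots,y_c]$. Substituting $\eta_j$ for $y_j$ for all $j\leq i$ presents $B_i$ as a quotient of $A[y_1,\dots,y_c]$. Thus $B_i$ is the homogeneous coordinate ring of a subvariety $C_i$ of $\PP^n$, which is a cone over a linear projection of $V$. By \ref{coordinates}, the ring $B_i$ is finite of rank $\delta$ over $A[y_{i+1},\dots,y_c]$. Hence $C_i$ has codimension $i$ and degree $\delta$. With $C_0:=\PP^n$, we obtain a chain
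$$\PP^n=C_0\supset C_1\supset\dots\supset C_c=V,$$
where $C_1$ is the hypersurface $f_1=0$.
\end{art}

\begin{lem}\label{monoid}
Let $1\leq i<c$ and $m\geq 1$. The local ring of $C_i$ at the generic point of $C_{i+1}$ is a discrete valuation ring. There is a form $P$ of degree $m+\delta-1$ on $\PP^n$ whose restriction to $C_i$ is non-zero and vanishes to order $m$ along $C_{i+1}$.
\end{lem}

\begin{proof}
We work on the chart $x_0\neq 0$. No non-zero element of the ring $k[x_1/x_0,\dots,x_d/x_0]$ vanishes identically on $C_{i+1}$. By \ref{coordinates}(c), inverting these elements turns the affine coordinate ring of $C_i$ into the polynomial ring
$$k(V)[y_{i+1}/x_0,\dots,y_c/x_0].$$
The ideal of $C_{i+1}$ becomes the principal ideal generated by $t:=(y_{i+1}-\eta_{i+1})/x_0$. So the local ring in question is a discrete valuation ring with uniformizer $t$.

Now consider the element
$$h\cdot(y_{i+1}-\eta_{i+1})^m=\sum_{j=0}^m(-1)^j\binom{m}{j}\,h\eta_{i+1}^j\,y_{i+1}^{m-j}.$$
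It is non-zero and homogeneous of degree $m+\delta-1$. By Lemma \ref{conductor}, it lies in $A[\eta_1][y_{i+1}]\subseteq B_i$. Hence it is the restriction to $C_i$ of a form $P$. On our chart, it equals $t^m$ times the unit $h/x_0^{\delta-1}\in k(V)^\times$.
\end{proof}

We also need the following well-known fact (see \cite{mumford}).

\begin{lem}\label{equations}
Let $C$ be a subvariety of $\PP^n$ of degree $\delta$ and let $Z_1,\dots,Z_r$ be subvarieties not contained in $C$. For every $e\geq\delta$, there is a form of degree $e$ which vanishes on $C$ and vanishes identically on no $Z_j$.
\end{lem}

\begin{proof}
A vector space over $k$ is not a finite union of proper subspaces. So it suffices to treat a single closed point $z\notin C$. If $C$ is a hypersurface, then its equation does not vanish at $z$. Otherwise, we project from a linear subspace of dimension $n-\dim(C)-2$ which misses the join of $z$ and $C$. The image of $C$ is a hypersurface of degree at most $\delta$ which does not contain the image of $z$. In both cases we get a form of degree at most $\delta$ vanishing on $C$ but not at $z$. We multiply it by a power of a linear form not vanishing at $z$.
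\end{proof}

\begin{prop}\label{construction}
For every $m\geq 1$, there are forms $f_2,\dots,f_c$ of degree $m+\delta-1$ with the following properties.
\begin{itemize}
\item[(a)] The sequence $(f_1,\dots,f_c)$ is proper.
\item[(b)] For $1\leq i<c$, the restriction of $f_{i+1}$ to $C_i$ is non-zero and vanishes to order $m$ along $C_{i+1}$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that a proper sequence $(f_1,\dots,f_i)$ with $1\leq i<c$ has been constructed and satisfies (b) so far. All its members vanish on $C_i$, so $C_i$ is a component of their common zero set. Let $Z_1,\dots,Z_r$ be the other components. Since $m+\delta-1\geq\delta$, Lemma \ref{equations} gives a form $g$ of degree $m+\delta-1$ which vanishes on $C_i$ and vanishes identically on no $Z_j$. With $P$ as in Lemma \ref{monoid}, we set
$$f_{i+1}:=P+\tau g,\qquad \tau\in k.$$
This form agrees with $P$ on $C_i$, so it satisfies (b). For each $j$, it vanishes identically on $Z_j$ for at most one value of $\tau$. Avoiding these values, we get a proper sequence $(f_1,\dots,f_{i+1})$.
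\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We use the forms of Proposition \ref{construction} and set $W_i:=\Div(f_1)\cdots\Div(f_i)\cdot[\PP^n]$. Then $W_1=C_1$. If $W_i\geq m^{i-1}C_i$ and $i<c$, then
$$W_{i+1}=\Div(f_{i+1})\cdot W_i\ \geq\ m^{i-1}\,\Div(f_{i+1})\cdot C_i\ \geq\ m^i\,C_{i+1}.$$
Hence $R:=W_c-m^{c-1}V$ is effective. Since $\deg(W_c)=\delta(m+\delta-1)^{c-1}$, Bernoulli's inequality gives
$$\frac{\deg(R)}{\deg(W_c)}=1-\Bigl(1-\frac{\delta-1}{m+\delta-1}\Bigr)^{c-1}\leq\frac{(c-1)(\delta-1)}{m}.$$
This proves the theorem.
\end{proof}

\begin{cor}\label{ambient}
Let $X$ be a closed subscheme of $\PP^N_k$ of pure dimension $n$ and degree $D$. Let $V$ be a subvariety of $X$ of codimension $c$ and let $\varepsilon>0$. Then there are $c$ forms on $\PP^N$ which restrict to a proper sequence on $X$ whose complete intersection cycle $W$ satisfies
$$\mult_V(W)\deg(V)\ \geq\ \frac{1-\varepsilon}{D}\,\deg(W).$$
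\end{cor}

\begin{proof}
For $c=0$, we take $W=[X]$. Let $c\geq 1$ and choose a finite linear projection $\pi:X\to\PP^n$. The degree $\delta$ of $\pi(V)$ is at most $\deg(V)$. Let $C_i$ and $f_i$ be the cones and forms constructed above for $\pi(V)$ and an integer $m$. Since $\pi$ is finite, the sequence $(\pi^*f_1,\dots,\pi^*f_c)$ is proper on $X$. Its cycle $W$ has degree $D\delta(m+\delta-1)^{c-1}$.

Let $\tilde C_0$ be an irreducible component of $X$ containing $V$, with its reduced structure. It is finite and surjective over the normal variety $\PP^n$. The going-down theorem gives subvarieties
$$\tilde C_0\supset\tilde C_1\supset\dots\supset\tilde C_c=V$$
with $\pi(\tilde C_i)=C_i$. The section $\pi^*f_1$ is non-zero on $\tilde C_0$ and vanishes on $\tilde C_1$. Let $1\leq i<c$. In the local ring of $C_i$ at $C_{i+1}$, a local equation of $f_{i+1}$ is a unit times the $m$-th power of a non-zero non-unit. This remains true in the local ring of $\tilde C_i$ at $\tilde C_{i+1}$. Hence $\Div(\pi^*f_{i+1})\cdot\tilde C_i\geq m\,\tilde C_{i+1}$.

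As in the previous proof, we obtain $W\geq m^{c-1}V$. Therefore
$$\frac{\mult_V(W)\deg(V)}{\deg(W)}\geq\frac1D\Bigl(\frac{m}{m+\delta-1}\Bigr)^{c-1},$$
and the claim follows for large $m$.
\end{proof}

\begin{ex}\label{line}
The constant $1/D$ in Corollary \ref{ambient} is optimal. Let $X$ be a smooth surface of degree $D\geq2$ in $\PP^3$ containing a line $V$, and let $H$ be a plane section. The divisor $H-V$ is globally generated, because the ideal of $V$ is generated by linear forms. Adjunction gives $V^2=2-D$, and so
$$H\cdot(H-V)=V\cdot(H-V)=D-1.$$
If $W\in|eH|$ and $\mu=\mult_V(W)$, then
$$0\leq(W-\mu V)\cdot(H-V)=(e-\mu)(D-1).$$
Thus $\mu\deg(V)\leq e=\deg(W)/D$.
\end{ex}

\section{Asymptotic complete intersections}\label{asymp}

Let $X$ be a projective variety of dimension $n$ over the algebraically closed field $k$ and let $L$ be an ample line bundle on $X$. In this section, cycles have rational coefficients. We show that the property established in Theorem \ref{thmA} is stable under sums.

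\begin{definition}\label{def aci}
A non-zero effective cycle $Z$ of codimension $c$ on $X$ is an \emph{asymptotic complete intersection} if for every $\varepsilon>0$ there are a complete intersection cycle $W$ of codimension $c$ and a rational number $\lambda>0$ with
$$\lambda W\geq Z\qquad\text{and}\qquad\deg(\lambda W-Z)\leq\varepsilon.$$
\end{definition}

Complete intersection cycles have this property, and it is preserved under multiplication by positive rational numbers. If $c\geq 1$, then we may replace one of the sections by a power and assume that $1/\lambda$ is an integer.

\begin{prop}\label{sum}
The sum of two asymptotic complete intersections $Z$ and $Z'$ of codimension $c$ is an asymptotic complete intersection.
\end{prop}

\begin{proof}
We use induction on $c$. The case $c=0$ is trivial, so let $c\geq 1$. By Definition \ref{def aci}, it suffices to treat the case where $Z$ and $Z'$ are positive rational multiples of complete intersection cycles. Then
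$$Z=\Div(f)\cdot U,\qquad Z'=\Div(f')\cdot U',$$
where $U$ and $U'$ are positive rational multiples of complete intersection cycles of codimension $c-1$. Passing to powers and rescaling $U$ and $U'$, we may assume that $f$ and $f'$ are sections of the same power $L^e$.

Let $S_1,\dots,S_r$ be the components of $U+U'$. We write $U=\sum a_jS_j$ and $U'=\sum a_j'S_j$. Choose an integer $q\geq 1$ such that all the numbers
$$u_j:=\frac{qa_j}{a_j+a_j'},\qquad u_j':=\frac{qa_j'}{a_j+a_j'}$$
are integers, and set $s_j:=f^{u_j}(f')^{u_j'}\in H^0(X,L^{qe})$. The section $f$ is non-zero on $S_j$ if $u_j>0$, and similarly for $f'$. Hence $s_j$ is non-zero on $S_j$, and
\begin{equation}\label{sum formula}
\sum_j(a_j+a_j')\,\Div(s_j)\cdot S_j=q\,(Z+Z').
\end{equation}
For some $b\geq 1$, there are sections $h_j\in H^0(X,L^b)$ such that $h_j$ is non-zero on $S_j$ and vanishes on $S_l$ for all $l\neq j$.

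Let $\varepsilon>0$. By induction, there are a complete intersection cycle $U''$ of codimension $c-1$ and a rational number $\lambda>0$ with
$$\lambda U''\geq U+U',\qquad \deg(\lambda U'')\leq\deg(U+U')+\varepsilon.$$
For all large $m$, there is a section $g$ of $L^{b+mqe}$ which vanishes on $S_1,\dots,S_r$ and vanishes identically on no other component of $U''$. Consider the section
$$f'':=\sum_jh_js_j^m+\tau g,\qquad\tau\in k.$$
Its restriction to $S_j$ is $h_js_j^m$. For general $\tau$, it vanishes identically on no component of $U''$. Then $W:=\Div(f'')\cdot U''$ is a complete intersection cycle. By \eqref{sum formula}, we have
$$\frac{\lambda}{mq}\,W\ \geq\ \frac1{mq}\sum_j(a_j+a_j')\,\Div(h_js_j^m)\cdot S_j\ \geq\ Z+Z'.$$
The degree of the left hand side is at most
$$\Bigl(e+\frac b{mq}\Bigr)\bigl(\deg(U+U')+\varepsilon\bigr).$$
For small $\varepsilon$ and large $m$, this is arbitrarily close to $e\deg(U+U')=\deg(Z+Z')$.
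\end{proof}

\begin{cor}\label{all cycles}
Every non-zero effective cycle of pure codimension on $\PP^n_k$ is an asymptotic complete intersection.
\end{cor}

\begin{proof}
For subvarieties of positive codimension, this follows from Theorem \ref{thmA} with $\lambda=m^{1-c}$. The general case follows from Proposition \ref{sum}.
\end{proof}

\section{Lifting with control of the degree}\label{lifti}

Let $O$ be a discrete valuation ring with uniformizer $\varpi$, field of fractions $K$ and residue field $k$. Here $k$ is arbitrary. Let $\Xcal\subseteq\PP^N_O$ be as in Theorem \ref{thmB}, with generic fibre $X$ and special fibre $\Xcal_s$. We will lift a complete intersection on $\Xcal_s$ by lifting its equations.

\begin{art}\label{specialization}
We recall the specialization of cycles from \cite[\S 20.3]{fulton}. For a subvariety $Y$ of $X$ with closure $\overline Y$ in $\Xcal$, the cycle of the special fibre of $\overline Y$ is
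$$\spe(Y):=\Div(\varpi)\cdot\overline Y.$$
It is effective and has the same dimension and degree as $Y$. We extend $\spe$ linearly. By flatness, we have $\spe([X])=[\Xcal_s]$. In particular, $\Xcal_s$ is of pure dimension and has degree $D$.

Let $F$ be a form over $O$ whose reduction $f$ vanishes identically on no component of $\spe(Y)$. Then $F$ is non-zero on $Y$, and $\Div(F)\cdot\overline Y$ has no vertical components. The divisors of $F$ and $\varpi$ meet properly on $\overline Y$, so the two intersections commute as cycles \cite[Thm.~2.4, \S 20.1]{fulton}. This gives
\begin{equation}\label{commute}
\spe(\Div(F)\cdot Y)=\Div(f)\cdot\spe(Y).
\end{equation}
Now let $f_1,\dots,f_c$ be forms over $k$ which restrict to a proper sequence on $\Xcal_s$. Applying \eqref{commute} repeatedly, we see that arbitrary lifts $F_1,\dots,F_c$ of the same degrees restrict to a proper sequence on $X$, and that
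\begin{equation}\label{lift ci}
\spe\bigl(\Div(F_1)\cdots\Div(F_c)\cdot[X]\bigr)=\Div(f_1)\cdots\Div(f_c)\cdot[\Xcal_s].
\end{equation}
\end{art}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $\varepsilon<1$. It suffices to find a non-zero effective cycle $W$ on $X$ of dimension $\dim(V)$ with
\begin{equation}\label{share}
\mult_V(\spe(W))\deg(V)\ \geq\ \frac{1-\varepsilon}{D}\,\deg(W).
\end{equation}
Indeed, both sides are linear in $W$. Hence \eqref{share} also holds for some component $Y$ of $W$, and this $Y$ has the required properties.

Let $V'$ be an irreducible component of $V_{\bar k}$ with its reduced structure. We apply Corollary \ref{ambient} to $V'\subseteq(\Xcal_s)_{\bar k}$ and obtain forms $f_1,\dots,f_c$. These forms and $V'$ are defined over a finite extension $k'$ of $k$, of degree $r$ say. We view $V'$ as a geometrically integral variety over $k'$.

There is a discrete valuation ring $O'$ which is free of rank $r$ over $O$ and which has uniformizer $\varpi$ and residue field $k'$. To construct it, we write $k'/k$ as a tower of simple extensions and adjoin roots of monic lifts of the minimal polynomials. We lift the $f_i$ to $O'$. Let $W'$ be the resulting complete intersection cycle on the generic fibre of $\Xcal_{O'}$. By \eqref{lift ci} and the choice of the $f_i$, we have
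$$\mult_{V'}(\spe(W'))\deg(V')\ \geq\ \frac{1-\varepsilon}{D}\,\deg(W').$$

Let $\rho:\Xcal_{O'}\to\Xcal$ be the projection and set $W:=\rho_*W'$. Since $\varpi$ is a uniformizer of both rings, the projection formula gives $\spe(W)=\rho_*\spe(W')$. On both fibres, $\rho_*$ multiplies degrees by $r$. Moreover, $\rho_*V'$ is a multiple of $V$. Hence $W$ satisfies \eqref{share}.
\end{proof}

\begin{cor}\label{smooth lift}
Assume that $k$ is algebraically closed. Let $Z$ be a non-zero effective integral cycle of codimension $c\geq 1$ on $\PP^n_k$ and let $\varepsilon>0$. Then there is a closed subscheme $\Ycal$ of $\PP^n_O$ which is defined by $c$ forms, is flat over $O$ and has a smooth generic fibre, such that
$$[\Ycal_s]=MZ+R$$
for an integer $M\geq1$ and an effective cycle $R$ with $\deg(R)\leq\varepsilon M$.
\end{cor}

\begin{proof}
By Corollary \ref{all cycles}, there is a proper sequence of forms $f_1,\dots,f_c$ over $k$ whose cycle has the required shape. Consider the affine space over $K$ of all tuples of forms of the same degrees. The lifts of $(f_1,\dots,f_c)$ to $O$ form a Zariski dense subset, because $O$ is infinite. By Bertini's theorem, some lift $(F_1,\dots,F_c)$ defines a smooth complete intersection over $K$.

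Let $\Ycal$ be the zero scheme of this lift in $\PP^n_O$. At each point of $\Ycal_s$, the element $\varpi$ and local equations of the $F_i$ form a regular sequence in the local ring of $\PP^n_O$, in any order. So $\varpi$ is not a zero divisor on $\Ycal$, and $\Ycal$ is flat.
\end{proof}

This applies to the Witt ring $O=W(k)$, so no ramification is needed. If $Z$ is a subvariety, then Theorem \ref{thmA} bounds the degrees of the equations in terms of $c$, $\deg(Z)$ and $\varepsilon$, independently of the characteristic.

\begin{ex}\label{sharp lifting}
Let $D\geq4$ and let $p$ be a prime not dividing $D$. Let $G$ be a form of degree $D$ over $\Z_p$ whose coefficients are algebraically independent over $\Q$. Consider the smooth $\Z_p$-scheme
$$\Xcal:=\{x_0^D-x_1^D+x_2^D-x_3^D+pG=0\}\subseteq\PP^3_{\Z_p}.$$
Its special fibre contains the line $V=\{x_0=x_1,\ x_2=x_3\}$. By the Noether--Lefschetz theorem \cite{deligne}, the Picard group of the generic fibre $X$ is generated by $\Ocal(1)$. So every curve $Y$ in $X$ is the divisor of a section of some $\Ocal(e)$. After multiplication by a power of $p$, this section extends to $\Xcal$ and is non-zero on the integral scheme $\Xcal_s$. Then $\spe(Y)\in|\Ocal_{\Xcal_s}(e)|$, and Example \ref{line} gives
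$$\mult_V(\spe(Y))\deg(V)\leq\deg(Y)/D.$$
Hence the constant $1/D$ in Theorem \ref{thmB} cannot be increased.
\end{ex}

\section{Limits of complete intersection currents}\label{limit}

From now on, $X$ is a complex projective manifold of dimension $n$ with an ample line bundle $L$. We write $[Z]$ for the current of integration over a cycle $Z$. We show that the partial intersections of a proper sequence impose no constraints on each other in the limit.

\begin{art}\label{currents}
We fix a K\"ahler form $\omega_0\in c_1(L)$. The \emph{mass} of a positive current $T$ of bidegree $(c,c)$ is $\int_XT\wedge\omega_0^{n-c}$. The positive currents of mass at most a given constant form a compact metrizable set in the weak topology. A sequence of positive currents whose masses tend to zero converges to zero.

For a proper sequence of sections $f_i\in H^0(X,L^{e_i})$, the \emph{normalized complete intersection current} is
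$$\langle f_1,\dots,f_c\rangle:=\frac1{e_1\cdots e_c}\,[\Div(f_1)\cdots\Div(f_c)].$$
It has mass $\deg(X)$ and it does not change if the $f_i$ are replaced by powers. The weak closure $\Acal^c$ of the set of these currents is compact.
\end{art}

\begin{art}\label{continuity}
We will use the continuity of proper intersections in the following form (see \cite[\S 3.3]{king} or \cite[\S 12]{chirka}). Let $\Omega$ be an open subset of $X$. Let $f_{1,t},\dots,f_{c,t}$ be sections of line bundles on $\Omega$ which depend holomorphically on a parameter $t$ in a disc. Assume that for every $t$, their common zero set in $\Omega$ is empty or of pure codimension $c$. Then the current $[\Div(f_{1,t})\cdots\Div(f_{c,t})]$ on $\Omega$ depends continuously on $t$ in the weak topology.

Note also that properness of a sequence of global sections is an open condition, by semicontinuity of the fibre dimension.
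\end{art}

\begin{prop}\label{convex}
If $Z$ is an asymptotic complete intersection of codimension $c$ and degree $\deg(X)$, then $[Z]\in\Acal^c$. The set $\Acal^c$ is convex.
\end{prop}

\begin{proof}
Let $\lambda W$ be as in Definition \ref{def aci}. Then $\lambda[W]-[Z]$ is a positive current of mass at most $\varepsilon$. Moreover, $\lambda[W]$ is a normalized complete intersection current multiplied by a number between $1$ and $1+\varepsilon/\deg(X)$. Letting $\varepsilon\to0$, we get the first claim.

By Proposition \ref{sum}, the first claim applies to rational convex combinations of normalized complete intersections. As $\Acal^c$ is closed, it is convex.
\end{proof}

\begin{prop}\label{independence}
Let $1\leq c\leq n$. As $(f_1,\dots,f_c)$ ranges over all proper sequences, the tuples
$$\bigl(\langle f_1\rangle,\ \langle f_1,f_2\rangle,\ \dots,\ \langle f_1,\dots,f_c\rangle\bigr)$$
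form a dense subset of $\Acal^1\times\dots\times\Acal^c$.
\end{prop}

\begin{proof}
Let $\Fcal^c$ be the closure of the set of these tuples. We use induction on $c$, the case $c=1$ being the definition of $\Acal^1$. Let $c\geq2$, and let $(h_1,\dots,h_{c-1})$ and $(g_1,\dots,g_{c-1},w)$ be proper sequences. We set
$$H_i:=\langle h_1,\dots,h_i\rangle,\qquad G:=\langle g_1,\dots,g_{c-1},w\rangle.$$
By induction, it suffices to show that $(H_1,\dots,H_{c-1},G)\in\Fcal^c$.

Passing to powers, we may assume that all the sections belong to one very ample power $L^e$. Let $w'$ be a section of $L^e$ such that $(h_1,\dots,h_{c-1},w')$ is proper. For small $\tau\neq0$, both $(h_1,\dots,h_{c-1},w+\tau w')$ and $(g_1,\dots,g_{c-1},w+\tau w')$ are proper. By \ref{continuity} and since $\Fcal^c$ is closed, we may therefore assume that $(h_1,\dots,h_{c-1},w)$ is proper. Then the whole mass of each $H_i$ lies in the open set $\Omega:=\{w\neq0\}$.

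For an integer $N\geq1$ and $t\in\C$, we define sections of $L^{(N+1)e}$ by
$$f_{i,t}:=w\,h_i^N+t\,g_i^{N+1}\qquad(1\leq i<c).$$
For $t\neq0$, the sections $f_{1,t},\dots,f_{c-1,t},w$ have the same zero scheme as $g_1^{N+1},\dots,g_{c-1}^{N+1},w$. Hence they form a proper sequence, and
\begin{equation}\label{last entry}
\langle f_{1,t},\dots,f_{c-1,t},w\rangle=G.
\end{equation}
By compactness, there is a sequence of non-zero values $t\to0$ along which $\langle f_{1,t},\dots,f_{i,t}\rangle$ converges to a positive current $T_{i,N}$ for each $i<c$. By \eqref{last entry}, we have
$$(T_{1,N},\dots,T_{c-1,N},G)\in\Fcal^c.$$

On $\Omega$, the divisor of $f_{i,0}$ is $N\,\Div(h_i)$. So \ref{continuity} applies on $\Omega$ and shows that
$$T_{i,N}=\Bigl(\frac N{N+1}\Bigr)^iH_i\quad\text{on }\Omega.$$
Since $H_i$ has no mass outside $\Omega$, the difference of the two sides on $X$ is the part of $T_{i,N}$ carried by $X\setminus\Omega$. This is a positive current of mass
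$$\Bigl(1-\Bigl(\frac N{N+1}\Bigr)^i\Bigr)\deg(X).$$
Thus $T_{i,N}\to H_i$ for $N\to\infty$, and the claim follows.
\end{proof}

\section{Powers of K\"ahler forms}\label{power}

We keep the notation of Section \ref{limit}. We pass between complete intersections and K\"ahler forms by averaging over Gaussian sections, as in \cite{shiffman-zelditch,dinh-sibony}.

\begin{art}\label{crofton}
Let $s_1,\dots,s_r\in H^0(X,L^e)$ be sections which define an embedding $\Phi:X\to\PP^{r-1}$. They need not be linearly independent. Let $\theta\in c_1(\Ocal(1))$ be the Fubini--Study form. Then $\omega_\Phi:=e^{-1}\Phi^*\theta$ is a K\"ahler form in $c_1(L)$.

Let $\sigma=\sum_ja_js_j$ with independent standard complex Gaussian coefficients $a_j$, and let $Z$ be an effective cycle of positive dimension. Almost surely, $\sigma$ vanishes identically on no component of $Z$. The Poincar\'e--Lelong formula gives
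$$[\Div(\sigma)\cdot Z]=\Phi^*\theta\wedge[Z]+\frac{\sqrt{-1}}{\pi}\,\partial\bar\partial\bigl(\log\|\sigma\|\,[Z]\bigr),$$
where $\|\sigma\|^2=|\sigma|^2/\sum_j|s_j|^2$. The random variable $\log\|\sigma(x)\|$ is integrable and its law does not depend on $x$. By Fubini's theorem, the last term has expectation zero. Iterating with independent copies $\sigma_1,\dots,\sigma_c$ of $\sigma$, we obtain Crofton's formula
\begin{equation}\label{crofton formula}
\omega_\Phi^c=\E\,\langle\sigma_1,\dots,\sigma_c\rangle\qquad(1\leq c\leq n).
\end{equation}
\end{art}

\begin{lem}\label{forms are limits}
For every K\"ahler form $\omega\in c_1(L)$, we have $\omega^c\in\Acal^c$.
\end{lem}

\begin{proof}
The set $\Acal^c$ is compact, and it is convex by Proposition \ref{convex}. So it contains the average \eqref{crofton formula}. By Tian's theorem \cite{tian}, every K\"ahler form in $c_1(L)$ is a uniform limit of forms $\omega_\Phi$. This proves the claim.
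\end{proof}

\begin{lem}\label{flags are limits}
Let $(f_1,\dots,f_n)$ be a proper sequence. Then there are K\"ahler forms $\omega_\nu\in c_1(L)$ with $\omega_\nu^c\to\langle f_1,\dots,f_c\rangle$ for all $c=1,\dots,n$.
\end{lem}

\begin{proof}
We may assume that the $f_i$ are sections of one very ample power $L^e$. We add sections $f_{n+1},\dots,f_r$ such that $f_1,\dots,f_r$ span $H^0(X,L^e)$. For $t>0$, let $\omega_{(t)}$ be the K\"ahler form associated in \ref{crofton} with the embedding
$$(f_1:tf_2:\dots:t^{r-1}f_r).$$
Fix $c$. By \eqref{crofton formula}, we have $\omega_{(t)}^c=\E\,\langle\sigma_{1,t},\dots,\sigma_{c,t}\rangle$, where
$$\sigma_{l,t}=\sum_{j=1}^ra_{lj}\,t^{j-1}f_j$$
for a Gaussian $c\times r$ matrix $(a_{lj})$.

Almost surely, the first $c$ columns of this matrix are linearly independent. By row reduction, $\sigma_{1,t},\dots,\sigma_{c,t}$ then span the same space as the sections
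$$f_l+\sum_{j>c}b_{lj}\,t^{j-l}f_j\qquad(1\leq l\leq c),$$
with numbers $b_{lj}$ which do not depend on $t$. These sections depend holomorphically on $t$ and reduce to $f_1,\dots,f_c$ at $t=0$. By \ref{continuity}, almost surely
$$\langle\sigma_{1,t},\dots,\sigma_{c,t}\rangle\longrightarrow\langle f_1,\dots,f_c\rangle\qquad(t\to0).$$
All these currents have the same mass. So dominated convergence proves the claim for $\omega_\nu:=\omega_{(1/\nu)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (i) is contained in Proposition \ref{convex}.

By Lemma \ref{forms are limits}, the closure in (ii) is contained in $\Acal^1\times\dots\times\Acal^n$. By Lemma \ref{flags are limits}, it contains the tuple $(\langle f_1\rangle,\dots,\langle f_1,\dots,f_n\rangle)$ for every proper sequence of length $n$. These tuples are dense in the product by Proposition \ref{independence}. This proves (ii).

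Let $X=\PP^n$. Every normalized complete intersection current is a convex combination of currents $[V]/\deg(V)$. Conversely, every $[V]/\deg(V)$ lies in $\Acal^c$ by Corollary \ref{all cycles} and Proposition \ref{convex}. Since $\Acal^c$ is closed and convex, we get (iii).
\end{proof}

\begin{cor}\label{any subvarieties}
For $c=1,\dots,n$, let $V_c$ be any subvariety of codimension $c$ in $\PP^n_\C$. Then there are K\"ahler forms $\omega_\nu\in c_1(\Ocal(1))$ such that $\omega_\nu^c\to[V_c]/\deg(V_c)$ for all $c$.
\end{cor}

\begin{proof}
This follows from parts (ii) and (iii) of Theorem \ref{thmC}.
\end{proof}

Note that no incidence between the $V_c$ is required.

\begin{cor}\label{dense graph}
Let $L$ be an ample line bundle on a complex projective manifold $X$ of dimension $n\geq2$. Let $T$ be a positive closed $(1,1)$-current in $c_1(L)$ and let $\mu$ be a positive measure of mass $\deg(X)$. Then there are K\"ahler forms $\omega_\nu\in c_1(L)$ with $\omega_\nu\to T$ and $\omega_\nu^n\to\mu$.
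\end{cor}

\begin{proof}
Every positive closed $(1,1)$-current in a K\"ahler class is a weak limit of K\"ahler forms in that class \cite{blocki-kolodziej}. Hence $T\in\Acal^1$ by Lemma \ref{forms are limits}. By Yau's theorem \cite{yau}, every smooth positive volume form of mass $\deg(X)$ equals $\omega^n$ for a K\"ahler form $\omega\in c_1(L)$. Since $\mu$ is a weak limit of such volume forms, the same lemma gives $\mu\in\Acal^n$. The claim now follows from Theorem \ref{thmC}(ii).
\end{proof}

\end{document}
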